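\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title[Nearest-neighbour likelihoods with a nugget]{On inconsistency and loss of information in nearest-neighbour likelihoods for Gaussian spatial process models with a nugget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Large spatial data sets are usually analysed with Vecchia's nearest-neighbour approximation or with another composite likelihood. For the Mat\'ern model with a nugget, the exact likelihood estimates the nugget and the microergodic parameter consistently under infill asymptotics. We show that these approximations, applied to the noisy observations, behave very differently. We prove a sharp bound on the information in any composite likelihood, valid for every design. If the smoothness $\nu$ exceeds $d/4$, a Vecchia likelihood with $m$ nearest neighbours carries a bounded amount of information about the microergodic parameter, whatever the sample size $n$, the sites and their ordering. For the maximin ordering we find the exact order of the information for every $\nu$; the optimal rate requires $m\gtrsim n^{2\nu/(2\nu+d)}$. We also prove that the maximum Vecchia likelihood estimator is inconsistent. Under non-uniform random sampling, its range estimate converges to a random endpoint of the parameter interval. If the range may shrink to zero, even the nugget estimate is inconsistent.
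\end{abstract}

\maketitle

\section{Introduction}

Point-referenced spatial data are commonly described by a latent Gaussian process observed with error,
\begin{equation}\label{eq:model}
y(s)=w(s)+\epsilon(s),\qquad s\in S=[0,1]^d,\quad d\le3 .
\end{equation}
Here $w$ is a centred Mat\'ern process with partial sill $\sigma^2$, decay $\phi$ and smoothness $\nu$, and $\epsilon$ is independent Gaussian white noise whose variance $\tau^2>0$ is the nugget. Much is known about the exact likelihood when the number $n$ of sites in $S$ grows. \cite{Zhang04} showed that $\sigma^2$ and $\phi$ cannot be estimated consistently, although the microergodic parameter $\kappa=\sigma^2\phi^{2\nu}$ can. \cite{CSY00} treated the Ornstein--Uhlenbeck process with a nugget. \cite{TZB21} proved that $\tau^2$ and $\kappa$ are identifiable in \eqref{eq:model}. With $\phi$ held fixed and under conjectured eigenvalue estimates, they obtained the rates $n^{1/2}$ and $n^{d/(4\nu+2d)}$ for the maximum likelihood estimators. Asymptotic normality of the joint estimator is due to \cite{Q26}.

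These theorems describe a regime in which the exact likelihood is rarely computed. The usual substitute is the approximation of \cite{V88}, which orders the observations and conditions each on its $m$ nearest predecessors \citep{SCW04,G18}. Applied to $y$, it is also known as the response nearest-neighbour Gaussian process \citep{D16,F19}. \cite{TZB21} asked what becomes of their theory under such approximations.

Without a nugget the evidence is favourable. \cite{BL20} and \cite{ZTB24} obtained consistency results on the line, although some pairwise likelihoods fail there \citep{BBV19}. Building on \cite{SKO21}, \cite{K24} showed that polylogarithmically many neighbours reproduce exact inference for certain boundary-conditioned models. With a nugget, it is recognised that noise weakens the screening effect behind the approximation \citep{KG21,GS22}, and \cite{AMS26} have analysed nearest-neighbour prediction. We know of no infill theory for the parameter estimates in this case.

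This article supplies such a theory, and its conclusions are largely negative. The exact likelihood carries information of order $n^{d/(2\nu+d)}$ about $\kappa$. We establish the following.
\begin{enumerate}
\item A composite likelihood that involves $|E|$ pairs of sites carries information at most of order $|E|^{d/(4\nu+d)}$, and this is sharp (Section~\ref{sec:info}).
\item For $\nu>d/4$ the information in a nearest-neighbour likelihood is bounded in $n$, for every design and ordering. For the maximin ordering we determine its exact order. In the case of the exponential covariogram in the plane, this is $m^2\{1+\log(n/m^3)\}$ for $n\ge m^3$, compared with $n^{2/3}$ for the exact likelihood (Section~\ref{sec:nn}).
\item The maximum Vecchia likelihood estimator of $\kappa$ is inconsistent. With $\phi$ fixed, this holds for essentially every design and ordering. With $\phi$ estimated, it holds under non-uniform random sampling in $d=2,3$, for every $\nu$. For $\nu<1$ it persists when $m$ grows like a small power of $n$, and the nugget estimator itself is inconsistent if $m$ is fixed and $\phi$ is unbounded (Section~\ref{sec:est}).
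\end{enumerate}

Throughout, $\nu$ is known and $\bar\nu=\nu+d/2$. We use the Mat\'ern covariogram in the forms
\begin{equation}\label{eq:matern}
K_w(x)=\frac{\sigma^2}{\Gamma(\nu)}\int_0^\infty t^{\nu-1}e^{-t}e^{-\phi^2\|x\|^2/(4t)}\,dt=\int_{\mathbb R^d}e^{\mathrm i\xi^\top x}f(\xi)\,d\xi,
\qquad f(\xi)=\frac{C_{\nu,d}\,\kappa}{(\phi^2+\|\xi\|^2)^{\bar\nu}} .
\end{equation}
The sites $s_1,\dots,s_n$ are distinct and $y=(y_1,\dots,y_n)^\top$ with $y_i=y(s_i)$. We write $K=\{K_w(s_i-s_j)\}$ and $V=K+\tau^2I$. Positive constants $C,c$ may change from line to line. They may depend on $d$, $\nu$, the covariance parameters and the constants in our assumptions, but not on $n$, $m$, the sites or the ordering. Section~\ref{sec:theory} contains the results and proofs, and Section~\ref{sec:disc} discusses their scope.

\section{Asymptotic theory for approximate likelihoods}\label{sec:theory}

\subsection{Information in composite likelihoods}\label{sec:info}

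Let $\mathcal B$ be a family of subsets, called blocks, that cover $\{1,\dots,n\}$. Let $E$ be the set of pairs $\{i,j\}$, $i\ne j$, contained in some block. A statistic is \emph{additive} if it has the form $T=\sum_{B\in\mathcal B}g_B(y_B)$ with square-integrable terms. Let $P_\delta$ be the law of $y$ when $\sigma^2$, and hence $\kappa$, is multiplied by $1+\delta$. The information in $\mathcal B$ is
\[
\I(\mathcal B)=\sup_{T\ \text{additive}}\frac{(\partial_\delta\E_\delta T|_{\delta=0})^2}{\var_0T}.
\]
For a single block containing all sites, this is the Fisher information for $\log\kappa$. Now take any system of unbiased additive estimating equations. The linearisation of the resulting estimator of $\log\kappa$ is an additive statistic for which the numerator above equals one. Its sandwich, or Godambe, variance \citep{VRF11} is therefore at least $1/\I(\mathcal B)$, whatever weights are used and whichever other parameters are estimated. This covers pairwise, block and Vecchia likelihoods, and the two-taper equations of \cite{KSN08}.

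For $0\le t\le1$ put $\psi(t)=t^{2\nu}$ if $\nu$ is not an integer, and $\psi(t)=t^{2\nu}\{1+\log(1/t)\}$ if it is. Put $\psi(t)=1$ for $t>1$. The function $\psi$ is nondecreasing and $\psi(0)=0$. We first split the covariogram into a low-frequency part and a part that is small entry by entry.

\begin{Lemma}\label{lem:split}
For every $L\ge1$ we can write $K_w=K^\flat+K^\sharp$, where $K^\flat$ has a signed spectral density $f^\flat$ and
\[
|f^\flat(\xi)|\le Cf(\xi)e^{-c\|\xi\|^2/L^2},\qquad |K^\sharp(x)|\le CL^{-2\nu}\psi(L\|x\|).
\]
\end{Lemma}

\begin{proof}
Put $t_0=L^{-2}$, $u=\phi^2\|x\|^2/4$, $k=\lceil\nu\rceil-1$ and $v=u(1/t-1/t_0)$. Define
\[
K^\sharp(x)=\frac{\sigma^2e^{-u/t_0}}{\Gamma(\nu)}\int_0^{t_0}t^{\nu-1}e^{-t}\Big\{e^{-v}-\sum_{j=0}^k\frac{(-v)^j}{j!}\Big\}dt .
\]
The braces are bounded by $C\min\{(u/t)^k,(u/t)^{k+1}\}$. If $u\le t_0$, split the integral at $t=u$. This gives the bound $Cu^\nu$ when $\nu<k+1$, and $Cu^\nu\{1+\log(t_0/u)\}$ when $\nu=k+1$. If $u>t_0$, we get $Ct_0^\nu(u/t_0)^ke^{-u/t_0}\le Ct_0^\nu$. This proves the second inequality.

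The difference $K^\flat=K_w-K^\sharp$ is the sum of two terms. The first is the part of the integral \eqref{eq:matern} over $t>t_0$. With $q=1+\|\xi\|^2/\phi^2$, its spectral density is
\[
C\int_{t_0}^\infty t^{\bar\nu-1}e^{-tq}dt\le Cq^{-\bar\nu}e^{-t_0q/2}.
\]
The second is $\sum_{j\le k}c_j(u/t_0)^je^{-u/t_0}$, where $|c_j|\le Ct_0^\nu$ because $k<\nu$. Its spectral density is $t_0^{\bar\nu}e^{-t_0\|\xi\|^2/\phi^2}$ times a polynomial in $t_0\|\xi\|^2$ with bounded coefficients. Since $t_0^{\bar\nu}\le Cf(\xi)(1+t_0\|\xi\|^2)^{\bar\nu}$, the first inequality follows.
\end{proof}

The next estimate is a classical device from the theory of equivalent Gaussian measures \citep{SY73}.

\begin{Lemma}\label{lem:exp}
Let $e_\xi=(e^{\mathrm i\xi^\top s_j})_{j\le n}$. Then $e_\xi^*V^{-1}e_\xi\le C\min\{1/f(\xi),n\}$.
\end{Lemma}

\begin{proof}
The bound $Cn$ follows from $V\succeq\tau^2I$. Let $\chi$ be smooth, compactly supported and equal to one on $S$, and write $\chi(s)=\int e^{\mathrm i\xi^\top s}\widehat\chi(\xi)d\xi$. For $a\in\mathbb C^n$ we have $a^*e_\xi=\int\widehat\chi(\xi'-\xi)\,a^*e_{\xi'}\,d\xi'$. By Cauchy--Schwarz,
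\[
|a^*e_\xi|^2\le a^*Ka\int\frac{|\widehat\chi(\xi'-\xi)|^2}{f(\xi')}d\xi'\le \frac{C\,a^*Va}{f(\xi)},
\]
because $f(\xi)/f(\xi')\le C(1+\|\xi-\xi'\|^2)^{\bar\nu}$. Take $a=V^{-1}e_\xi$.
\end{proof}

\begin{theorem}\label{thm:bound}
For every design, every family $\mathcal B$ and every $L\ge1$,
\begin{equation}\label{eq:bound}
\I(\mathcal B)\le C\Big\{L^d+L^{-4\nu}\sum_{\{i,j\}\in E}\psi(L\|s_i-s_j\|)^2\Big\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:pairs}
\I(\mathcal B)\le C\min\big\{(1+|E|)^{d/(4\nu+d)},\ n^{d/(2\nu+d)}\big\}.
\end{equation}
\end{theorem}

\begin{proof}
The law of a block involves only the diagonal of $V$ and the entries indexed by $E$, so we are free to choose the other entries. Let $H^\flat=\{K^\flat(s_i-s_j)\}$. Let $H^\sharp$ have entries $K^\sharp(s_i-s_j)$ for $\{i,j\}\in E$, and zero elsewhere. Since $K^\sharp(0)=0$, the matrix $H=H^\flat+H^\sharp$ agrees with $K$ on every block. For small $|\delta|$, an additive statistic therefore has the same mean under $\mathcal N(0,V+\delta H)$ as under $P_\delta=\mathcal N(0,V+\delta K)$. The Cram\'er--Rao inequality for the first family gives
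\[
\I(\mathcal B)\le\tfrac12\|V^{-1/2}HV^{-1/2}\|_F^2\le\|V^{-1/2}H^\flat V^{-1/2}\|_F^2+\tau^{-4}\|H^\sharp\|_F^2,
\]
where $\|\cdot\|_F$ is the Frobenius norm. Lemma~\ref{lem:split} bounds the last term by the second term of \eqref{eq:bound}.

Put $H^+=\int|f^\flat(\xi)|e_\xi e_\xi^*\,d\xi$, so that $-H^+\preceq H^\flat\preceq H^+\preceq CV$. If symmetric matrices satisfy $-M'\preceq M\preceq M'$, then $\tr\{(M'-M)(M'+M)\}\ge0$, that is, $\|M\|_F\le\|M'\|_F$. Hence, by Lemmas~\ref{lem:split} and~\ref{lem:exp},
\[
\|V^{-1/2}H^\flat V^{-1/2}\|_F^2\le C\tr(V^{-1}H^+)\le C\int e^{-c\|\xi\|^2/L^2}d\xi= CL^d .
\]
This proves \eqref{eq:bound}. The choice $L=(1+|E|)^{1/(4\nu+d)}$ gives the first bound in \eqref{eq:pairs}. For the second, take $H=K$ and use
\[
\tr\{(V^{-1}K)^2\}\le\tr(V^{-1}K)\le C\int\min\{1,nf(\xi)\}d\xi\le Cn^{d/(2\nu+d)}.\qedhere
\]
\end{proof}

Both bounds in \eqref{eq:pairs} are attained; see the remarks after Theorem~\ref{thm:exact}. A Vecchia likelihood with \emph{any} conditioning sets of size $m$ has $|E|\le nm^2$. It can therefore reach the optimal order only if $m\ge cn^{\nu/(2\nu+d)}$.

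The quantity $\I(\mathcal B)$ also limits inference in finite samples, without any appeal to asymptotic normality.

\begin{theorem}\label{thm:test}
Let $T=y^\top Ay$, where $A$ is symmetric and $A_{ij}=0$ unless $i$ and $j$ share a block. For $0<\delta\le1$,
\[
\sup_t|P_\delta(T\le t)-P_0(T\le t)|\le C\big[\delta^2\{1+\I(\mathcal B)\}\big]^{1/5}.
\]
\end{theorem}

\begin{proof}
Assume $A\ne0$. Let $z$ be standard normal, $\tilde A=V^{1/2}AV^{1/2}$ and $R=(I+\delta V^{-1/2}KV^{-1/2})^{1/2}$. Then $T_0=z^\top\tilde Az$ and $T_\delta=z^\top R\tilde ARz$ have the laws of $T$ under $P_0$ and $P_\delta$. The mean of $T_\delta-T_0$ is $\delta\tr(AK)$, whose square is at most $\delta^2\I(\mathcal B)\var T_0$. Also $\|R\tilde AR-\tilde A\|_F\le2\delta\|\tilde A\|_F$. Thus
\[
\E(T_\delta-T_0)^2\le\delta^2\{4+\I(\mathcal B)\}\var T_0 .
\]
By \cite{CW01}, a polynomial $Q$ of degree two in $z$ satisfies $P\{|Q|\le\eta(\E Q^2)^{1/2}\}\le C\eta^{1/2}$. Apply this to $T_0-t$, and apply Chebyshev's inequality to $T_\delta-T_0$. The supremum is then at most $C\eta^{1/2}+\delta^2\{4+\I(\mathcal B)\}/\eta^2$. Optimise over $\eta$.
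\end{proof}

Up to a constant, every Gaussian composite log-likelihood ratio is such a statistic. If $\delta^2\{1+\I(\mathcal B)\}$ is small, it distinguishes $\kappa$ from $(1+\delta)\kappa$ little better than a coin toss.

\subsection{Nearest-neighbour conditioning}\label{sec:nn}

Let $1\le m<n$. Let $N_i$ index the $m$ sites nearest to $s_i$ among $s_1,\dots,s_{i-1}$, with ties broken arbitrarily and all predecessors used when $i\le m$. The Vecchia blocks are $B_i=N_i\cup\{i\}$, and we write $\I_m$ for their information. Put $r_i=\max_{j\in N_i}\|s_i-s_j\|$ for $i>m$, and $r_i=\sqrt d$ for $i\le m$.

\begin{Lemma}\label{lem:pack}
For every design and ordering, the $k$th largest of the $r_i$ is at most $C(m/k)^{1/d}$. For every $j$ and $h>0$, at most $Cm$ indices $i$ satisfy both $j\in B_i$ and $h\le r_i<2h$.
\end{Lemma}

\begin{proof}
A set of diameter less than $h$ contains at most $m$ sites with $r_i\ge h$. Otherwise the last of them would have $m$ predecessors at distance less than $h$. For $h\le\sqrt d$, we can cover $S$ by $Ch^{-d}$ such sets, which gives the first claim. The ball of radius $2h$ about $s_j$ is covered by $C$ such sets, which gives the second.
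\end{proof}

\begin{theorem}\label{thm:universal}
For every $n$, every design and every ordering,
\[
\I_m\le C\times\begin{cases}m^{3d/(4\nu)},&\nu>d/4,\\ m^3\{1+\log(n/m)\},&\nu=d/4,\\ m^{2+4\nu/d}\,n^{1-4\nu/d},&\nu<d/4.\end{cases}
\]
\end{theorem}

\begin{proof}
The block $B_i$ contains at most $m^2$ pairs, each of length at most $2r_i$. By Lemma~\ref{lem:pack}, the sum in \eqref{eq:bound} is at most $m^2\sum_{k\le n}\psi\{CL(m/k)^{1/d}\}^2$. If $\nu>d/4$, this is at most $Cm^3L^d$, and we take $L=m^{3/(4\nu)}$. Otherwise $\nu<1$ and we take $L=1$.
\end{proof}

The first case covers every $\nu\ge1$. There the bound does not involve $n$, so Theorem~\ref{thm:test} yields a fixed $\delta>0$ for which the Vecchia likelihood ratio never separates $\kappa$ from $(1+\delta)\kappa$. For well-spread sites we can identify the order of $\I_m$ exactly.

\begin{assumption}\label{as:reg}
There is $C_0$ such that, for all $2\le k\le n$, the first $k$ sites are at least $k^{-1/d}/C_0$ apart, and every point of $S$ is within $C_0k^{-1/d}$ of one of them.
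\end{assumption}

For $k=n$ this is the design condition of \cite{TZB21}. The maximin ordering \citep{G18}, which always picks next the site farthest from those already chosen, then satisfies it for all $k$. Indeed, let $d_k$ be the distance from $s_k$ to its predecessors. The first $k$ sites are $d_k$ apart, so $d_k\le Ck^{-1/d}$. The first $k-1$ sites come within $d_k+C_0n^{-1/d}\le Cd_k$ of every point, so $d_k\ge ck^{-1/d}$.

Let $\mathcal P$ be the space of polynomials of degree at most $\lceil\bar\nu\rceil+1$. A \emph{contrast} on a cube $Q\subset S$ is a unit vector $a\in\mathbb R^n$, supported on the sites in $Q$, such that $\sum_ja_jp(s_j)=0$ for all $p\in\mathcal P$.

\begin{Lemma}\label{lem:contrast}
(1) Let $a_Q$ be contrasts on disjoint cubes $Q$ of side $h$, each with at most $M$ nonzero entries. Then the matrix $(a_Q^\top Ka_{Q'})$ has operator norm at most $CMh^{2\nu}$. For a Mat\'ern covariogram of smoothness $\nu+1$, the bound is $CMh^{2\nu+2}$.

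(2) There is an integer $\ell_0$ with the following property. Divide a cube of side $h$ into $\ell_0^d$ equal subcubes. If a set of sites in the cube has at least $M\ge1$ members in each subcube, then it supports a contrast with $a^\top Ka\ge cMh^{2\nu}$.
\end{Lemma}

\begin{proof}
The reproducing kernel Hilbert space of $K_w$ is the Sobolev space $H^{\bar\nu}(\mathbb R^d)$, with an equivalent norm. The operator norm in (1) is the supremum of $\sum_Q\{\sum_ja_{Qj}g(s_j)\}^2$ over its unit ball. Sobolev embedding and the Bramble--Hilbert lemma \citep{DS80} give
\[
\inf_{p\in\mathcal P}\sup_Q|g-p|\le Ch^{\nu}|g|_{H^{\bar\nu}(Q)} .
\]
The supremum is thus at most $CMh^{2\nu}\sum_Q|g|^2_{H^{\bar\nu}(Q)}\le CMh^{2\nu}$. The same proof applies with $\nu+1$.

For (2), fix a smooth $g_0\ne0$ supported inside the unit cube. Then $g_0\notin\mathcal P$, and Riemann sums of squares converge uniformly on the unit sphere of the span of $g_0$ and $\mathcal P$. So for some $\ell_0$ we have $\sum_l\{g_0(x_l)-p(x_l)\}^2\ge c$ for all $p\in\mathcal P$ and all choices of one point $x_l$ per subcube. Let $g$ be $g_0$ rescaled to the given cube, so that $\|g\|^2_{H^{\bar\nu}}\le Ch^{-2\nu}$. Regress the values of $g$ at the given sites on $\mathcal P$. The residual has squared length at least $cM$. If $a$ is the normalised residual, then
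\[
a^\top Ka\ge c\Big\{\sum_ja_jg(s_j)\Big\}^2\Big/\|g\|_{H^{\bar\nu}}^2\ge cMh^{2\nu}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:exact}
Under Assumption~\ref{as:reg} there are $m_0$ and $n_0$ such that the following holds for $m\ge m_0$ and $n\ge n_0$. Put $n_*=m^{1+d/(2\nu)}$. If $n\le n_*$, then $\I_m\asymp n^{d/(2\nu+d)}$. If $n\ge n_*$, then
\begin{equation}\label{eq:exact}
\I_m\asymp\begin{cases}m^{d/(2\nu)},&\nu>d/4,\\ m^2\{1+\log(n/n_*)\},&\nu=d/4,\\ m^{1+4\nu/d}\,n^{1-4\nu/d},&\nu<d/4.\end{cases}
\end{equation}
In particular, $\I_m$ has the order of the full Fisher information if and only if $m\gtrsim n^{2\nu/(2\nu+d)}$.
\end{theorem}

\begin{proof}
By Assumption~\ref{as:reg}, a cube of side $h$ contains at most $C(1+kh^d)$ of the first $k$ sites. If it lies in $S$ and $kh^d\ge C$, it contains at least $ckh^d$ of them.

We begin with the upper bounds. The case $n\le n_*$ is \eqref{eq:pairs}. For $n\ge n_*$, note that $r_i\le C(m/i)^{1/d}$. If $j<k$ both lie in $B_i$, then $i\ge k$, so $\|s_j-s_k\|\le C(m/k)^{1/d}$. For each $k$ there are at most $Cm$ such $j$. With $L=m^{1/(2\nu)}$ we have $mL^d=n_*$, and \eqref{eq:bound} becomes
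\[
\I_m\le Cm^{d/(2\nu)}+\frac Cm\sum_{k\le n}\psi\{C(n_*/k)^{1/d}\}^2 .
\]
This has the order \eqref{eq:exact}.

For the lower bound, suppose first that $n\ge n_*$. Let $A$ be a large constant, $k_0=n$ and $k_{l+1}=\lfloor k_l/A\rfloor$. Keep the levels $l$ with $k_l\ge n_*$. At level $l$, partition $S$ into cubes of side $h_l=1/\lceil\{k_l/(\eta m)\}^{1/d}\rceil$. Choose the constant $\eta$ so small, and $m_0$ so large, that a ball of radius $\sqrt d\,h_l$ contains at most $m$ of the first $k_l$ sites. Those of the first $k_l$ sites that fall in a given cube then all belong to the block of the last of them.

For $m_0$ large, each of the $\ell_0^d$ subcubes contains at least $c_1m$ of the first $k_l$ sites. It contains at most $C(1+m/A)\le c_1m/2$ of the first $k_{l+1}$ sites, if $A$ and $m_0$ are large. Lemma~\ref{lem:contrast}(2) therefore gives each cube $Q$ a contrast $a_Q$, supported on indices in $(k_{l+1},k_l]$, with
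\[
a_Q^\top Ka_Q\ge c\lambda_l,\qquad \lambda_l=mh_l^{2\nu}\asymp(n_*/k_l)^{2\nu/d}.
\]
Across all cubes and levels these vectors have disjoint supports, so they are orthonormal. By Lemma~\ref{lem:contrast}(1), the covariance matrix of all the $a_Q^\top y$ has norm at most $\tau^2+C\sum_l\lambda_l\le C$.

Consider the additive statistic $T=\sum_l\lambda_l\sum_{Q\text{ at level }l}(a_Q^\top y)^2$, and put $J=\sum_lh_l^{-d}\lambda_l^2$. Then $\partial_\delta\E_\delta T\ge cJ$ and $\var_0T\le CJ$. Hence
\[
\I_m\ge cJ\asymp m^{d/(2\nu)}\sum_l(k_l/n_*)^{1-4\nu/d},
\]
which has the order \eqref{eq:exact}. If $n\le n_*$, use the level $l=0$ alone, with $m'=\lfloor n^{2\nu/(2\nu+d)}\rfloor\le m$ in place of $m$. This gives $\I_m\ge cn/m'$. The same construction gives this lower bound for the Fisher information.
\end{proof}

The proof also shows that the first bound in \eqref{eq:pairs} is sharp. Use the single level $k=\lceil n_*\rceil$, with its cubes as blocks and the other sites as singletons. Then $|E|\le Cm^{2+d/(2\nu)}$, while the information is at least $cm^{d/(2\nu)}$.

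The loss comes from working with small blocks, and it can be avoided cheaply by averaging before squaring. This is the idea of pre-averaging \citep{J09}; see \cite{LS23} for related estimators in spatial models. Take the level-$0$ cubes and contrasts $a_Q$ above, with $m=\lfloor n^{2\nu/(2\nu+d)}\rfloor$. In each $Q$, take a second contrast $a_Q'$ on a subcube of side $Cn^{-1/d}$, with $C$ large enough for one to exist. Let $K_1$ be the Mat\'ern matrix with $\kappa=1$ and an arbitrary fixed decay, and put
\[
\widetilde\kappa=\frac{\sum_Q\{(a_Q^\top y)^2-(a_Q'^\top y)^2\}}{\sum_Q(a_Q^\top K_1a_Q-a_Q'^\top K_1a'_Q)} .
\]
The numerator takes $O(n)$ operations, and neither $\tau^2$ nor $\phi$ is needed.

\begin{theorem}\label{thm:fix}
Under Assumption~\ref{as:reg}, $\E(\widetilde\kappa-\kappa)^2\le Cn^{-d/(2\nu+d)}$ for large $n$.
\end{theorem}

\begin{proof}
The cubes have side $h\asymp n^{-1/(2\nu+d)}$. By Lemma~\ref{lem:contrast}, the denominator has order $h^{-d}$ and the numerator has variance at most $Ch^{-d}$. The nugget cancels in the mean of the numerator. The spectral density of $K-\kappa K_1$ is bounded by $C(1+\|\xi\|^2)^{-\bar\nu-1}$, so Lemma~\ref{lem:contrast}(1) with $\nu+1$ bounds the bias by $Ch^2$. The mean squared error is at most $C(h^d+h^4)\le Ch^d$.
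\end{proof}

\subsection{Parameter estimation}\label{sec:est}

We now study the estimator computed in practice. Let $(\tau_0^2,\sigma_0^2,\phi_0)$ and $\kappa_0$ be the true values. For $\theta=(\tau^2,\sigma^2,\phi)$, let $V_B$ be the covariance matrix of $y_B$ under $\theta$. The rescaled negative Vecchia log-likelihood is
\[
\ell(\theta)=\sum_{i=1}^n\{\ell_{B_i}(\theta)-\ell_{N_i}(\theta)\},\qquad \ell_B(\theta)=\log\det V_B+y_B^\top V_B^{-1}y_B .
\]
Let $(\widehat\tau^2,\widehat\sigma^2,\widehat\phi)$ minimise $\ell$ over $[\tau_-^2,\tau_+^2]\times[\sigma_-^2,\sigma_+^2]\times[\phi_-,\phi_+]$, and put $\widehat\kappa=\widehat\sigma^2\widehat\phi^{2\nu}$. The endpoints are positive and finite, $\tau_-^2<\tau_0^2<\tau_+^2$ and $\sigma_-^2<\sigma_+^2$. Taking $\phi_-=\phi_+$ gives the Vecchia version of the estimator of \cite{TZB21}.

All limits below are conditional on the path $w$, and constants may depend on it. Almost surely, $w$ is H\"older continuous with a fixed exponent $\eta<\min(\nu,1/2)$. Its Cameron--Martin space contains all smooth functions on $S$. Consequently its law has full support in $C(S)$, and every nonzero functional $\int w^2d\mu$, with $\mu$ a finite signed measure, has a continuous distribution.

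Write $K_w(x)=\sigma^2\{1-\gamma(\phi\|x\|)\}$ and $\alpha=2\min(\nu,1)$. The function $\gamma$ is increasing, and \eqref{eq:matern} gives $\gamma(tr)\le\max(1,t^2)\gamma(r)$. As $r\to0$, we have $\gamma(r)\sim c_\nu r^\alpha$ for $\nu\neq1$ and $\gamma(r)\sim\frac12r^2\log(1/r)$ for $\nu=1$. For $\nu<1$, $\gamma(r)=c_\nu r^\alpha+O(r^2)$.

For a block $B$ of size $k$ we have $V_B=\Sigma_k-\sigma^2\Gamma_B(\phi)$, where
\[
\Sigma_k=\tau^2I+\sigma^2\one\one^\top,\qquad \Gamma_B(\phi)=\{\gamma(\phi\|s_j-s_{j'}\|)\}_{j,j'\in B}.
\]
Every matrix on the segment from $\Sigma_k$ to $V_B$ dominates $\tau_-^2I$. For $B=B_i$ or $N_i$, Taylor's formula therefore gives, uniformly in $\theta$,
\begin{equation}\label{eq:taylor}
\ell_B(\theta)=\ell_B(\tau^2,\sigma^2,0)+\sigma^2\tr\{\Gamma_B(\phi)G(y_B)\}+O\{m^C\gamma(r_i)^2(1+\|y_B\|^2)\},
\end{equation}
where $G(x)=\Sigma_k^{-1}(xx^\top-\Sigma_k)\Sigma_k^{-1}$. The leading term is an exchangeable model, which also appears in the analysis of prediction by \cite{AMS26}. We write $\tilde y_B=w(s_i)\one+\epsilon_B$, so that $\|y_B-\tilde y_B\|\le Cmr_i^\eta$.

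\subsubsection{The partial sill}

\begin{theorem}\label{thm:sill}
There is $c_0=c_0(d,\nu)>0$ such that the following holds for $m\le n^{c_0}$ and every ordering. Suppose the sites are at least $n^{-A}$ apart for some $A$, and their empirical measure converges weakly to $\mu$. Put $\omega=\int w^2d\mu$. If $\omega\in(\sigma_-^2,\sigma_+^2)$, then $\widehat\tau^2\to\tau_0^2$ and $\widehat\sigma^2\to\omega$ in probability. In particular, if $\phi$ is fixed at $\phi_1$, then $\widehat\kappa\to\omega\phi_1^{2\nu}$, which almost surely differs from $\kappa_0$.
\end{theorem}

\begin{proof}
Put $\beta=\sigma^2/(\tau^2+m\sigma^2)$ and $D_0=\tau^2(1+\beta)$. By \eqref{eq:taylor}, the $i$th term of $\ell$ with $i>m$ equals
\[
\log D_0+\Big(\tilde y_i-\beta\sum_{j\in N_i}\tilde y_j\Big)^2\Big/D_0+O\{m^Cr_i^\eta(1+\|\epsilon_{B_i}\|^2)\}.
\]
Lemma~\ref{lem:pack} gives $\sum_ir_i^\eta\le Cmn^{1-\eta/d}$, and the first $m$ terms of $\ell$ total $O_P(m^C)$.

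The square is a polynomial in $\beta$ whose three coefficients depend on the noise only through $\epsilon_{B_i}$. The $r_i$ occupy $O(\log n)$ dyadic scales, so by Lemma~\ref{lem:pack} each block meets at most $Cm^2\log n$ others. The sum over $i$ of each coefficient is therefore within $O_P\{m^C(n\log n)^{1/2}\}$ of its mean.

Let $\omega_n=(n-m)^{-1}\sum_{i>m}w(s_i)^2$, which tends to $\omega$. Let $(\beta_*,D_*)$ be the value of $(\beta,D_0)$ at $(\tau_0^2,\omega_n)$. Computing the means, we obtain
\[
\sup_\theta\Big|\frac{\ell(\theta)}{n-m}-\Phi\Big|=O_P(m^Cn^{-\eta/d}),\qquad
\Phi=\log D_0+\frac{D_*+m(\tau_0^2+m\omega_n)(\beta-\beta_*)^2}{D_0}.
\]
Now $\Phi-\min\Phi\ge c\{(D_0-D_*)^2+m^2(\beta-\beta_*)^2\}$. Since $\tau^2=D_0/(1+\beta)$ and $\tau^2/\sigma^2=1/\beta-m$, it follows that
\begin{equation}\label{eq:rate}
|\widehat\tau^2-\tau_0^2|+|\widehat\sigma^2-\omega_n|=O_P(m^Cn^{-\eta/(2d)}).
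\end{equation}
This tends to zero if $c_0$ is small.
\end{proof}

\subsubsection{The decay and the microergodic parameter}

One might hope that a free decay parameter would compensate for the error in $\widehat\sigma^2$, as it does in the exact likelihood. It does not.

\begin{assumption}\label{as:iid}
The dimension is $d=2$ or $3$. The sites are independent of each other and of $(w,\epsilon)$, and are used in the order sampled. They have a common density $p$ on $S$ that is continuous, positive and not constant.
\end{assumption}

This is the random ordering of a random sample. We consider two regimes:
\begin{itemize}
\item[(a)] $m$ is fixed and $\nu>0$ is arbitrary;
\item[(b)] $\nu<1$, $m\to\infty$ and $m\le n^{c_0}$, for a sufficiently small $c_0(d,\nu)>0$.
\end{itemize}
In (a), let $z_1,\dots,z_m$ be the $m$ points nearest the origin in a Poisson process of intensity $m$ on $\mathbb R^d$, and put
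\[
u=m^{-1}\E\sum_j\|z_j\|^\alpha,\qquad u'=m^{-2}\E\sum_{j,k}\|z_j-z_k\|^\alpha .
\]
In (b), put $u=\E\|z_1\|^\alpha$ and $u'=\E\|z_1-z_2\|^\alpha$, where $z_1,z_2$ are independent and uniform on the centred ball of unit volume. Here $u<u'$, because that ball uniquely minimises $\int\|z\|^\alpha dz$ among sets of unit volume.

For $i>m$, put $\rho_i=(m/i)^{1/d}$ and
\[
U_i=\frac{\sum_{j\in N_i}\gamma(\|s_i-s_j\|)}{m\gamma(\rho_i)},\qquad U_i'=\frac{\sum_{j,k\in N_i}\gamma(\|s_j-s_k\|)}{m^2\gamma(\rho_i)},\qquad \zeta_n=\sum_{i=m+1}^n\gamma(\rho_i).
\]
Since $\gamma(r)\ge cr^2$ on $[0,1]$ and $d\ge2$, we have $\zeta_n\to\infty$. In (b), $\zeta_n\asymp m^{\alpha/d}n^{1-\alpha/d}$. The next lemma follows the local Poisson method of \cite{PY03}.

\begin{Lemma}\label{lem:lln}
Under Assumption~\ref{as:iid}, all moments of $r_i/\rho_i$ are bounded uniformly in $i>m$ and $m$. In both regimes, for continuous $g$,
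\[
\zeta_n^{-1}\sum_{i>m}\gamma(\rho_i)g(s_i)\,(U_i,U_i')\longrightarrow(u,u')\int_Sg\,p^{1-\alpha/d}\quad\text{in probability}.
\]
\end{Lemma}

\begin{proof}
For $t\rho_i<\sqrt d$, the number of predecessors within $t\rho_i$ of $s_i$ is conditionally binomial with mean at least $cmt^d$. Hence $P(r_i>t\rho_i)\le e^{-ct^d}$ for large $t$. Since $U_i$ and $U'_i$ are at most $(1+2r_i/\rho_i)^2$, their moments are bounded too. We also use that $\gamma(t\rho)/\gamma(\rho)\to t^\alpha$ as $\rho\to0$, uniformly for bounded $t$.

In (a), condition on $s_i=x$, an interior point. As $i\to\infty$, the points $(s_j-x)/\rho_i$ with $j<i$ converge to a Poisson process of intensity $mp(x)$. So $\E\{g(s_i)U_i\}\to u\int gp^{1-\alpha/d}$. For two indices $i\ne i'$ tending to infinity, condition on $s_i=x$ and $s_{i'}=x'\ne x$. The two rescaled configurations are counts in disjoint shrinking sets, and they converge jointly to independent Poisson processes. The covariance of $g(s_i)U_i$ and $g(s_{i'})U_{i'}$ thus tends to zero. The weights $\gamma(\rho_i)/\zeta_n$ sum to one and tend to zero uniformly, so the weighted average converges in $L^2$. The same argument applies to $U'_i$.

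In (b), the indices $i\le Am$ have vanishing total weight for each fixed $A$. Let $m\to\infty$ and $i/m\to\infty$. Given $s_i$ and the distance to its $(m+1)$th nearest predecessor, the $m$ neighbours are independent draws from $p$ restricted to the corresponding ball. The volume of that ball, divided by $\rho_i^d/p(s_i)$, tends to one in probability. By the law of large numbers and the moment bounds, $(U_i,U_i')-(u,u')p(s_i)^{-\alpha/d}\to0$ in $L^1$. Finally, the weighted average of the independent variables $g(s_i)p(s_i)^{-\alpha/d}$ converges to their mean.
\end{proof}

With $\omega=\int w^2p$ and $q_k=(\tau_0^2+k\omega)^{-1}$, define
\[
Z=\int_S(w^2-\omega)\,p^{1-\alpha/d},\qquad
\Lambda=\begin{cases}2m^2q_{m+1}^2u-m^3(q_m^2-q_{m+1}^2)u'&\text{in (a)},\\ 2(u-u')/\omega^2&\text{in (b)}.\end{cases}
\]
The functional $Z$ measures whether the field happens to be larger in magnitude where the sites are sparse.

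\begin{theorem}\label{thm:decay}
Let Assumption~\ref{as:iid} hold in regime (a) or (b), and let $\phi_-<\phi_+$. Almost surely $\Lambda Z\ne0$. If $\omega\in(\sigma_-^2,\sigma_+^2)$, then, in probability,
\[
\widehat\phi\longrightarrow\phi_\infty:=\begin{cases}\phi_-,&\Lambda Z>0,\\ \phi_+,&\Lambda Z<0,\end{cases}
\qquad\text{and}\qquad\widehat\kappa\longrightarrow\omega\phi_\infty^{2\nu}.
\]
Each of the two cases has positive probability, and the limit of $\widehat\kappa$ almost surely differs from $\kappa_0$.
\end{theorem}

\begin{proof}
With probability tending to one, the sites are $n^{-3}$ apart, so \eqref{eq:rate} applies. We evaluate the sum of the first-order terms in \eqref{eq:taylor} at $(\widehat\tau^2,\widehat\sigma^2,\phi)$, making three replacements. All error bounds are uniform in $\phi$. Put $R_n=\sum_{i>m}\gamma(r_i)$. By Lemma~\ref{lem:lln}, $\E R_n\le C\zeta_n$.

First, discard the remainder in \eqref{eq:taylor} and the terms with $i\le m$. In the trace, replace $y_B$ by $\tilde y_B$ and $\Gamma_B(\phi)$ by $\phi^\alpha\Gamma_B(1)$. The total error is
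\[
O_P\Big[m^C\Big\{1+\sum_{i>m}\gamma(r_i)e(r_i)\Big\}\Big],
\]
where $e$ is a bounded function with $e(r)\to0$ as $r\to0$. When $\nu<1$, we can take $e(r)=r^{\eta'}$ for some $\eta'>0$ with $\alpha+\eta'<d$. In (a), the sum is $o_P(\zeta_n)$ by the moment bounds of Lemma~\ref{lem:lln}. In (b), it is at most $Cm\,\zeta_nn^{-\eta'/d}$ by Lemma~\ref{lem:pack}.

Second, for each $\theta$, replace $G(\tilde y_B)$ by its mean over the noise. The matrix $\Sigma_k^{-1}$ is a combination of $I$ and $\one\one^\top$ with bounded coefficients. The random part of the trace is therefore a bounded combination of three quadratic forms in $\tilde y_B$ that do not involve $\theta$. Each has standard deviation $O\{m^C\gamma(r_i)\}$. Summing over dyadic scales in Lemma~\ref{lem:pack} gives
\[
\sum_{i':\,B_{i'}\cap B_i\ne\emptyset}\gamma(r_{i'})\le Cm^2 .
\]
The error is thus $O_P(m^CR_n^{1/2})$, uniformly in $\theta$.

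Third, the mean of $G(\tilde y_B)$ is
\[
\Sigma_k^{-1}\big[(\tau_0^2-\tau^2)I+\{w(s_i)^2-\sigma^2\}\one\one^\top\big]\Sigma_k^{-1}.
\]
Replace $(\widehat\tau^2,\widehat\sigma^2)$ by $(\tau_0^2,\omega_n)$. By \eqref{eq:rate}, the error is $O_P(m^Cn^{-\eta/(2d)}R_n)$. The mean becomes $\{w(s_i)^2-\omega_n\}q_k^2\one\one^\top$, with $q_k$ evaluated at $\omega_n$.

All three errors are $o_P(\zeta_n/m)$ in both regimes, provided $c_0$ is small. Moreover,
\[
\one^\top\Gamma_{N_i}(1)\one=\gamma(\rho_i)m^2U'_i,\qquad \one^\top\Gamma_{B_i}(1)\one=\gamma(\rho_i)(m^2U_i'+2mU_i).
\]
It follows that $\ell(\widehat\tau^2,\widehat\sigma^2,\phi)-\ell(\widehat\tau^2,\widehat\sigma^2,0)$ equals
\[
\omega_n\phi^\alpha\sum_{i>m}\gamma(\rho_i)\{w(s_i)^2-\omega_n\}\big\{2mq_{m+1}^2U_i-m^2(q_m^2-q_{m+1}^2)U_i'\big\}+o_P(\zeta_n/m).
\]
In (b), the coefficients of $U_i$ and $-U_i'$ are both asymptotic to $2/(m\omega^2)$. Lemma~\ref{lem:lln}, with $g=w^2$ and $g=1$, now gives in both regimes
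\begin{equation}\label{eq:limit}
\frac m{\zeta_n}\big\{\ell(\widehat\tau^2,\widehat\sigma^2,\phi)-\ell(\widehat\tau^2,\widehat\sigma^2,0)\big\}\longrightarrow\omega\Lambda Z\,\phi^\alpha
\end{equation}
in probability, uniformly on $[\phi_-,\phi_+]$. Since $\widehat\phi$ minimises the left side, it converges to $\phi_\infty$ whenever $\Lambda Z\ne0$.

In (b), $\Lambda<0$. In (a), $\Lambda$ vanishes for at most one value of $\omega$, because $u>0$ and $q_m/q_{m+1}$ is strictly increasing in $\omega$. Next, $Z=\int w^2g$ with $g=p^{1-\alpha/d}-p\int p^{1-\alpha/d}$. This function has integral zero, and it is nonzero because $p$ is not constant. So $Z$ and $\omega$ have continuous distributions. Finally, every neighbourhood in $C(S)$ of a positive constant function contains open sets on which $Z$ has either sign. Full support gives each case positive probability.
\end{proof}

The limit of $\widehat\phi$ is thus set by the bounds that the analyst chooses and by the sign of a large-scale feature of the path. The proof never uses the fine-scale behaviour of $w$, which is what identifies $\kappa_0$.

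\subsubsection{The nugget}

In Theorem~\ref{thm:sill}, the upper bound on $\phi$ protects the estimator of the nugget. Without that bound it fails as well. We allow $\phi_+=\infty$, where $\phi=\infty$ means that distinct sites are uncorrelated.

\begin{theorem}\label{thm:nugget}
Let Assumption~\ref{as:iid} hold, with $\nu<1$, $m$ fixed and $\phi_+=\infty$. Then there is $\delta>0$ such that, unconditionally,
\[
\liminf_{n\to\infty}P(|\widehat\tau^2-\tau_0^2|>\delta)>0 .
\]
\end{theorem}

\begin{proof}
Write $\phi=t^{1/\alpha}(n/m)^{1/d}$. Let $X$ have density $p$, let $Y$ be uniform on $(0,1)$, and let $z_1,\dots,z_m$ be as in regime (a), all independent. Let $b\in\mathbb R^m$ and $D$ be the kriging weights and variance for an observation at the origin, given observations at the points $\{Yp(X)\}^{-1/d}z_j$, under the parameters $(\tau^2,\sigma^2,t^{1/\alpha})$. Define
\[
F_w(\tau^2,\sigma^2,t)=\E\Big[\log D+\frac{\tau_0^2(1+\|b\|^2)+w(X)^2(1-\one^\top b)^2}{D}\Big],\qquad 0\le t\le\infty .
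\]
The argument of Lemma~\ref{lem:lln}, with the noise attached to the sites, shows that $\ell/n\to F_w$ in probability at each point. The terms of $\ell$ are bounded by $C(1+\|\epsilon_{B_i}\|^2)$. They are equicontinuous on the compactified parameter set when the noise is bounded and the rescaled configuration ranges over a compact set of configurations with distinct points. By tightness, the convergence is uniform. It suffices to find a set of paths of positive probability for which no minimiser of $F_w$ has $\tau^2=\tau_0^2$.

Let $(\beta_*,D_*)$ now be the value of $(\beta,D_0)$ at $(\tau_0^2,\omega)$, and let $V_*=\tau_0^2I+\omega\one\one^\top$. Replacing $w^2$ by the constant $\omega$ turns $F_w$ into
\[
F^\omega=\E\big[\log D+\{D_*+(b-\beta_*\one)^\top V_*(b-\beta_*\one)\}/D\big].
\]
This is minimal only if $(b,D)=(\beta_*\one,D_*)$ almost surely. If $t>0$, then $b\to0$ as $Y\to0$. So the unique minimiser of $F^\omega$ is $(\tau_0^2,\omega,0)$.

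Choose $\omega_0\in(\sigma_-^2,\sigma_+^2)$ at which both $\Lambda$ and $\Lambda'=u(1+m\beta_*)-m\beta_*u'$ are nonzero. This excludes at most two values. Consider paths with $\Lambda Z<0$ and with $\|w^2-\omega_0\|_\infty$ small. They have positive probability, as in the previous proof. Below, $o(\cdot)$ refers to $\|w^2-\omega_0\|_\infty\to0$. Every minimiser of $F_w$ satisfies
\[
\Delta:=|\tau^2-\tau_0^2|+|\sigma^2-\omega|+t=o(1).
\]

Let $\bar\gamma$ be the largest entry of the variogram matrix of the $m+1$ points. Since $\E Y^{-\alpha/d}<\infty$, dominated convergence gives $\E\bar\gamma=O(t)$ and $\E\bar\gamma^2=o(t)$. On $\{t=0\}$ we have $F_w=F^\omega$, which is minimised at $(\tau_0^2,\omega)$. The calculation leading to \eqref{eq:limit} shows that $\partial_tF_w$ at this point is a positive multiple of $\Lambda Z<0$. Every minimiser therefore has $t>0$.

Use $(\beta,D_0)$ as coordinates in place of $(\tau^2,\sigma^2)$. Then $(b,D)=(\beta\one,D_0)+O(\bar\gamma)$, and the same holds for the first derivatives in these coordinates. As $\E\{w(X)^2-\omega\}=0$, the gradient of $F_w-F^\omega$ in $(\beta,D_0)$ is $O(t\|w^2-\omega\|_\infty)=o(t)$. Put $\bar b=\one^\top b/m$. Expanding the integrand of $F^\omega$ about its minimum gives
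\[
\partial_\beta F_w=\frac{2m(\tau_0^2+m\omega)}{D_*}(\E\bar b-\beta_*)+o(\Delta),\qquad \partial_{D_0}F_w=\frac{\E D-D_*}{D_*^2}+o(\Delta).
\]
Both derivatives vanish at a minimiser. Since $\E\bar b=\beta+O(t)$ and $\E D=D_0+O(t)$, this forces $\Delta=O(t)$. Hence $\E\bar b=\beta_*+o(t)$ and $\E D=D_*+o(t)$.

Let $g$ be the vector of values of $\gamma$ between the origin and the $m$ points, and let $\Gamma$ be the corresponding matrix among those points. Averaging the $m$ kriging equations yields the identity
\[
D-\tau^2(1+\bar b)=\sigma^2\big(m^{-1}\one^\top g+b^\top g-m^{-1}\one^\top\Gamma b\big).
\]
Take expectations and use $D_*=\tau_0^2(1+\beta_*)$. With $c=c_\nu\,\omega\,\E\{Yp(X)\}^{-\alpha/d}>0$, we obtain
\[
(\tau_0^2-\tau^2)(1+\beta_*)=c\,t\,\{\Lambda'+o(1)\}\ne0 .
\]
The set of minimisers is compact, so on these paths it lies at a positive distance from $\{\tau^2=\tau_0^2\}$. Choose $\delta$ so that this distance exceeds $\delta$ with positive probability, and apply Fatou's lemma.
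\end{proof}

\section{Discussion}\label{sec:disc}

The consistency theory for the exact likelihood with a nugget does not carry over to nearest-neighbour likelihoods of the observations. Two mechanisms are responsible. The first is a lack of information: at the distances that separate neighbours, the variogram of $w$ is negligible beside the nugget. This affects every ordering and every method built on the same blocks. The second is that each small block sees the level $w(s_i)$, and the approximate likelihood treats these highly dependent levels as fresh evidence. Likelihoods based on local contrasts, as in \cite{SCW04}, do not see the level. They remain subject to the bounds of Sections~\ref{sec:info} and~\ref{sec:nn}.

Our results have limits. They concern approximations applied to $y$. Methods that approximate the latent process and then integrate it out \citep{D16,KG21,GS22} are not additive over small blocks, and they are not covered. Theorems~\ref{thm:decay} and~\ref{thm:nugget} assume a known zero mean, a non-uniform sampling density and a random ordering. For other designs with $\phi$ estimated, we have proved the loss of information and Theorem~\ref{thm:sill}, but have not identified the limit of $\widehat\kappa$. We have not optimised the exponent $c_0$. The term that drives \eqref{eq:limit} carries a factor $1/m$, so with the usual values of $m$ its effect may appear only in very large samples; we have not measured this numerically.

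Two questions seem the most pressing. One is whether latent nearest-neighbour approximations estimate $\kappa$ consistently with boundedly many neighbours. The other is whether a Vecchia likelihood applied to local averages, as Theorem~\ref{thm:fix} suggests, can be fully efficient at linear cost.

\end{document}
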